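\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Sph}{\mathbb S}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}\newcommand{\la}{\lambda}\newcommand{\ta}{\tilde\alpha}
\newcommand{\Bc}{\mathcal B}\newcommand{\Cc}{\mathcal C}\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}\newcommand{\Lc}{\mathcal L}\newcommand{\Pc}{\mathcal P}
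\newcommand{\Tc}{\mathcal T}\newcommand{\Uc}{\mathcal U}\newcommand{\Zc}{\mathcal Z}
\newcommand{\sN}{\mathsf N}\newcommand{\sD}{\mathsf D}\newcommand{\sk}{\mathsf k}
\newcommand{\stepp}{\noindent$\bullet$\quad}

\begin{document}

\title[Exact local energy decay for the damped Schr\"odinger equation]{Exact local energy decay for the damped Schr\"odinger equation, from short range to non-decaying absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of local energy decay and the large time profile for the damped Schr\"odinger equation on $\R^d$, $d\geq3$, with a long range metric and under the geometric control condition. The absorption may be of short range, of inverse square size, slowly decaying or non-decaying, and its strength may depend on the direction. The rate is $t^{-1-\nu+o(1)}$, where $\nu\in[\frac d2-1,+\infty]$ is given by the spectrum of a non-self-adjoint operator on the sphere. Directions of strong absorption enter this operator through a Dirichlet condition. We also prove the smoothing effect for these absorptions.
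\end{abstract}

\maketitle

\section{Introduction}

We work on $\R^d$, $d\geq3$, with the damped Schr\"odinger equation
\begin{equation}\label{eq}
\begin{cases}
-i\partial_tu+Pu-ia(x)\jp D^\alpha a(x)u=0,\\
u(0)=u_0 .
\end{cases}
\end{equation}
Here $P$ is an asymptotically Euclidean Laplacian, $a\geq0$, $\alpha\in[0,2[$ and $\jp D^\alpha=(1-\Delta)^{\alpha/2}$. We ask how fast the solution disappears from a bounded region, and how the answer depends on the absorption.

For the free equation the local norm decays like $t^{-d/2}$. Rapidly decaying potentials were treated in \cite{Rau,JK}. For a non-trapping long range metric, the rate $t^{-d/2+\e}$ was obtained in \cite{Bou,BH}, the $\e$ was removed in \cite{BB}, and the asymptotic profile was found in \cite{Roy21}. A real potential of inverse square size changes the exponent \cite{Wan06,GHS}, and a slowly decaying positive potential can make the decay faster than any power \cite{Yaf,Nak}.

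With damping, bounded geodesics are allowed provided that they meet the region $\{a>0\}$. See \cite{AK,AKR} for exterior domains. For \eqref{eq}, Khenissi and Royer \cite{KR} proved the smoothing effect and the upper bound $t^{-d/2+\e}$ when $a^2=O(|x|^{-2-\rho_0})$ for some $\rho_0>0$. Their paper is our starting point. Large time expansions are known for rapidly decaying complex potentials \cite{Wan12,Aaf}. In dimension three, the recent paper \cite{OPT} gives global asymptotics for variable complex coefficients, with a potential which again decays faster than $|x|^{-2}$. At the other extreme, Wang \cite{Wan17} proved sub-exponential decay for a class of slowly decaying complex potentials which are coercive and dilation analytic at infinity.

In this paper we compute the decay exponent for the whole range of strengths, including the critical size $a^2\sim|x|^{-2}$ and absorptions which are strong in some directions only.

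\medskip

Let us give the assumptions. We take $P=-\divg G(x)\nabla$, where $G$ is smooth, real symmetric, positive definite and satisfies, for some $\rho_0>0$,
\begin{equation}\label{h-G}
|\partial^\gamma(G(x)-I_d)|\leq C_\gamma\jp x^{-\rho_0-|\gamma|}.
\end{equation}
Let $p(x,\xi)=G(x)\xi\cdot\xi$. We assume the geometric control condition:
\begin{equation}\label{h-gcc}
\text{every bounded Hamiltonian trajectory in $p^{-1}(1)$ meets $\{a(x)>0\}$.}
\end{equation}
We set $\ta=1$ if there is no such trajectory, and $\ta=\min(1,\alpha)$ otherwise. The function $a$ is smooth and satisfies
\begin{equation}\label{h-a}
|\partial^\gamma a|\leq C_\gamma\jp x^{-|\gamma|},\qquad |(x\cdot\nabla)^ja|\leq C_j\big(a+\jp x^{-1}\big).
\end{equation}
No decay is required. Condition \eqref{h-a} holds for every symbol of order $-1$, for every elliptic symbol of non-positive order, and for every smooth $a\geq0$ which is homogeneous of non-positive degree outside a ball.

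Finally, we assume that $|x|^2a^2$ has a limit, finite or not, in almost every direction. More precisely, let $\Sph$ be the unit sphere. We assume that there are an open set $\Omega\subset\Sph$ with Lipschitz boundary (possibly $\Sph$ or $\emptyset$) and a bounded continuous function $V\geq0$ on $\Omega$ such that
\begin{equation}\label{h-lim}
\tau^2a(\tau\theta)^2\xrightarrow[\tau\to+\infty]{}
\begin{cases}
V(\theta)&\text{locally uniformly on }\Omega,\\
+\infty&\text{locally uniformly on }\Sph\setminus\overline\Omega .
\end{cases}
\end{equation}
The convergence may be arbitrarily slow. We set $B=a\jp D^\alpha a$ and $H=P-iB$, so that the solution of \eqref{eq} is $e^{-itH}u_0$.

Suppose that $\Omega\neq\emptyset$. Let $\nu_0=\frac d2-1$ and consider on $L^2(\Omega)$ the operator
\[
L=-\Delta_\Sph+\nu_0^2-iV,
\]
with Dirichlet condition on $\partial\Omega$. Its spectrum is discrete, contained in $\{\Re\mu\geq\nu_0^2\}$, and non-empty by Keldysh's theorem \cite[Chapter V]{GK}. We define
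\begin{equation}\label{def-nu}
\nu=\min\big\{\Re\sqrt\mu\,:\,\mu\in\operatorname{Sp}(L)\big\}\geq\nu_0 .
\end{equation}
Let $\Pi$ be the Riesz projection for the finitely many eigenvalues which realize this minimum. Let $\Ec$ be its range and $\sN$ the principal square root of $L|_\Ec$.

The profile is built from the solutions at zero frequency which have minimal growth:
\[
\Zc=\Big\{\phi\,:\,H\phi=0,\ \int\Big(|\nabla\phi|^2+\big(a^2+\jp x^{-2}\big)|\phi|^2\Big)\jp x^{-2\gamma}dx<\infty\text{ for all }\gamma>\nu\Big\}.
\]
For a function $u$ which is $H^1$ near the sphere of radius $\tau$ we set
\[
\ell_\tau u=\Pi\big(u(\tau\,\cdot)|_\Omega\big)\in\Ec .
\]
We will see that $\ell_\tau:\Zc\to\Ec$ is bijective for large $\tau$, and we denote its inverse by $\Phi_\tau$. Transposes, denoted by $\top$, refer to the bilinear pairing $(f,g)=\int fg$. Since $L^\top=L$, this pairing is non-degenerate on $\Ec$ and $\sN^\top=\sN$. We write $H^{\sigma,\delta}$ for the space with norm $\nr{\jp x^\delta\jp D^\sigma u}_{L^2}$, and $L^{2,\delta}=H^{0,\delta}$.

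\begin{theorem}[Local energy decay]\label{th-main}
Assume \eqref{h-G}--\eqref{h-lim}. Let $\sigma=0$ if $\ta>0$, and let $\sigma>0$ be arbitrary if $\ta=0$.
\begin{enumerate}[\rm(i)]
\item If $\Omega\neq\emptyset$, there are $\delta,\eta_0>0$ and $S(t)\in\Lc(\Ec)$ such that, in $\Lc(H^{\sigma,\delta},L^{2,-\delta})$ and as $t\to+\infty$,
\[
e^{-itH}=t^{-\frac d2}\,\Phi_{\sqrt t}\,S(t)\,\Phi_{\sqrt t}^\top+O\big(t^{-1-\nu-\eta_0}\big),
\qquad S(t)\to2\,(4i)^{-1-\sN}\,\Gamma(1+\sN)^{-1}.
\]
Moreover the rate is exact:
\begin{equation}\label{rate}
\nr{e^{-itH}}_{\Lc(H^{\sigma,\delta},L^{2,-\delta})}=t^{-1-\nu+o(1)}.
\end{equation}
\item If $\Omega=\emptyset$, then for every $N$ there is $\delta$ such that this norm is $O(t^{-N})$.
\end{enumerate}
\end{theorem}

The second case is the one where $|x|a(x)\to+\infty$, and it needs no analyticity. Here are two instances of the first case, in the same spaces.

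\begin{corollary}\label{cor-ex}
Assume \eqref{h-G}--\eqref{h-a}.
\begin{enumerate}[\rm(i)]
\item Let $a^2=c|x|^{-2}+O(|x|^{-2-\rho_0})$ at infinity, with $c\geq0$, and set $\mathsf n=\sqrt{\nu_0^2-ic}$. Then $\Zc$ is spanned by a function $\phi$ whose mean on the sphere of radius $\tau$ is equivalent to $\tau^{\mathsf n-\nu_0}$, and
\[
e^{-itH}u_0=\frac{2\,(4it)^{-1-\mathsf n}}{|\Sph|\,\Gamma(1+\mathsf n)}\Big(\int\phi\,u_0\Big)\phi+o\big(t^{-1-\Re\mathsf n}\big).
\]
\item Let $a=|x|^{-\beta}b(x/|x|)$ for large $|x|$, where $0\leq\beta<1$ and $\{b=0\}$ is the closure of a non-empty Lipschitz open set $\Omega$. Then \eqref{rate} holds with $\nu=\sqrt{\nu_0^2+\mu_1}$, where $\mu_1$ is the first Dirichlet eigenvalue of $\Omega$.
\end{enumerate}
\end{corollary}

The short range absorptions of \cite{KR} correspond to $c=0$, where the coefficient is $(4i\pi t)^{-d/2}$. As $c$ increases, the exponent takes every value in $[\frac d2,+\infty[$. In (ii) the exponent depends neither on $\beta$ nor on the size of $b$: slow waves are reflected by the absorbing cone, as in the quantum Zeno effect. For instance, if $\Omega$ is a hemisphere then the exponent is $\frac d2+1$, even for a non-decaying absorption.

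The term $o(1)$ in \eqref{rate} cannot be removed, and the profile locates the borderline for the free rate. One might expect it to be the integrability of $a^2|x|^{2-d}$. It is in fact a condition of square summability.

\begin{corollary}\label{cor-rad}
Let $G=I_d$ and $\alpha=0$. Let $a$ be radial, satisfy \eqref{h-a}, and be such that $|x|a(x)\to0$. For $\delta$ large, $t^{d/2}\nr{e^{-itH}}_{\Lc(L^{2,\delta},L^{2,-\delta})}$ has a positive limit if
\begin{equation}\label{szego}
\sum_{j\geq0}\Big(\int_{2^j\leq|x|\leq2^{j+1}}\frac{a(x)^2}{|x|^{d-2}}\,dx\Big)^2<+\infty,
\end{equation}
and it goes to $0$ otherwise.
\end{corollary}

Thus $a^2=|x|^{-2}(\log|x|)^{-\beta}$ gives the free rate if and only if $\beta>\frac12$. For the smoothing effect the limit \eqref{h-lim} is not needed.

\begin{theorem}[Smoothing effect]\label{th-smooth}
Assume \eqref{h-G}--\eqref{h-a}. There are $\delta,C>0$ such that for $u_0\in L^2$
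\[
\int_0^{+\infty}\nr{\jp x^{-\delta}\jp D^{\ta/2}e^{-itH}u_0}_{L^2}^2\,dt\leq C\nr{u_0}_{L^2}^2 .
\]
\end{theorem}

We do not optimize the weights. In the short range case our values of $\delta$ are larger than those of \cite{KR}.

\medskip

These results follow from two statements about $R(z)=(H-z)^{-1}$ for $z$ in $\C_+=\{\Im z>0\}$.

\begin{theorem}[Resolvent estimates]\label{th-res}
Assume \eqref{h-G}--\eqref{h-a} and let $n\geq1$. There are $s,C>0$ such that for $z\in\C_+$ and $\la=|z|^{1/2}$ we have
\begin{align}
\nr{\jp{\la x}^{-s}R(z)^n\jp{\la x}^{-s}}_{\Lc(L^2)}&\leq C\la^{-2n}&&\text{if }\la\leq1,\label{res-low}\\
\nr{\jp x^{-s}R(z)^n\jp x^{-s}}_{\Lc(L^2)}&\leq C\la^{-n\ta}&&\text{if }\la\geq1.\label{res-high}
\end{align}
\end{theorem}

\begin{theorem}[Low frequency asymptotics]\label{th-low}
Assume \eqref{h-G}--\eqref{h-lim} with $\Omega\neq\emptyset$. There is $\eta_0>0$ with the following property. For every large $n$ there is $\delta$ such that, for small $z\in\C_+$ and $\la=|z|^{1/2}$, we have in $\Lc(L^{2,\delta},L^{2,-\delta})$
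\[
R(z)^n=|z|^{\frac d2-n}\,\Phi_{1/\la}M(z)\Phi_{1/\la}^\top+O\big(|z|^{1+\nu+\eta_0-n}\big).
\]
Here $M(z)\in\Lc(\Ec)$ is bounded. For $\zeta\in\C_+$ with $|\zeta|=1$, $M(\la^2\zeta)$ converges as $\la\to0$ to
\begin{equation}\label{M0}
M_0(\zeta)=\frac{2\cdot4^{-1-\sN}\,\Gamma(n-1-\sN)}{(n-1)!\;\Gamma(1+\sN)}\,(-\zeta)^{1+\sN-n}.
\end{equation}
\end{theorem}

In \cite{KR} the operator, rescaled to frequency $\la$, is compared with the free Laplacian. This is not possible here, since the rescaled absorption can be as large as $\la^{-2}$. We include the absorption in the energy norm, where the commutators with the generator of dilations are uniformly bounded. We then use the Taylor expansion of the complex dilation from \cite{JMP}. See also \cite{CGH}, and \cite{Roy16} for dissipative forms. As in \cite{Bou,BR,KR}, the decay comes from powers of $R(-\la^2)$ placed on both sides of $R(z)$. We obtain the asymptotics of these powers from a weighted theory for $H$ at zero frequency. It is modeled on the elliptic theory on cones \cite{Kon,LM}, and is proved by compactness because the Dirichlet condition only appears in the limit. Solutions at zero frequency play a similar role for the heat equation with a real inverse square potential, see for instance \cite{IM}.

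Section \ref{s-prel} contains the energy estimates and the commutator argument. Theorem \ref{th-res} is proved in Sections \ref{s-bounded} and \ref{s-high}. We study the zero frequency in Section \ref{s-zero} and prove Theorem \ref{th-low} in Section \ref{s-low}. The time dependent results are proved in Sections \ref{s-decay} and \ref{s-smooth}.

\section{General properties of the dissipative operator}\label{s-prel}

We write $r=\jp x$, $\nr\cdot$ for the norm of $L^2$ or $\Lc(L^2)$, and $\jp{f,g}=(f,\bar g)$. The operator $B$ is non-negative and of order $\alpha<2$. Hence $H$, with domain $H^2$, is maximal dissipative and maximal accretive. In particular $e^{-itH}$ is a semigroup of contractions, and $\nr{R(z)}$ is at most the inverse of the distance from $z$ to the quadrant $\mathcal Q=\{\Re z\geq0,\ \Im z\leq0\}$. Notice that $H^\top=H$.

\subsection{Energy spaces and weights}

We have $\jp D^\alpha=1-\divg K(D)\nabla$, where $K(\xi)=(\jp\xi^\alpha-1)/|\xi|^2$ is a non-negative symbol of order $\alpha-2$. Its convolution kernel $\sk$ satisfies, for every $j$,
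\begin{equation}\label{kernel}
|\sk(y)|+|y||\nabla\sk(y)|\leq C_j|y|^{2-\alpha-d}\jp y^{-j}.
\end{equation}
Thus
\begin{equation}\label{form}
(Hu,v)=\int G\nabla u\cdot\nabla v-i\int a^2uv-i\int K(D)\nabla(au)\cdot\nabla(av).
\end{equation}
Let $E$ be the completion of $C_0^\infty$ for the norm $\nr u_E^2=\nr{\nabla u}^2+\nr{au}^2$, and set $\sD u=|\nabla u|+|u|/r$. By the Hardy inequality and \eqref{h-a},
\[
\nr{\sD u}\lesssim\nr u_E,\qquad\nr f_{E'}\lesssim\nr{rf},\qquad|\nabla(au)|\lesssim\sD u .
\]
The form \eqref{form} is therefore bounded on $E$, and $\Re\big(e^{i\pi/4}\jp{Hu,u}\big)\gtrsim\nr u_E^2$. So $H:E\to E'$ is an isomorphism.

For $\la>0$ we denote by $\Kc=\Kc_\la$ the space $H^1$ with the norm $\nr u_\Kc^2=\nr u_E^2+\la^2\nr u^2$. Taking real and imaginary parts, we see that for fixed $\zeta\notin\mathcal Q$ the operator $R(\la^2\zeta)$ is bounded from $\Kc'$ to $\Kc$ uniformly in $\la$. We set
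\[
J=J_\la=\la^2R(-\la^2).
\]

A \emph{weight} is a positive, radial, locally Lipschitz function $w$ with $|\nabla w|\leq C_ww/r$. It satisfies $w(x)\lesssim w(y)\jp{x-y}^C$, so $K(D)$ is bounded on $wL^2$ by \eqref{kernel}. Also $\nr{wu}_E$ is equivalent to $\nr{w\sD u}+\nr{wau}$. All the constants depend on $w$ only through $C_w$.

\begin{lemma}\label{lem-conj}
Let $w,\kappa,p_1,p_2$ be weights with $|\nabla w|\leq\kappa w$ and $\kappa\lesssim1/r$. Then
\[
\big|\big((wHw^{-1}-H)u,v\big)\big|\lesssim\nr{p_1\kappa u}\,\nr{p_1^{-1}\sD v}+\nr{p_2\sD u}\,\nr{p_2^{-1}\kappa v}.
\]
\end{lemma}

\begin{proof}
We replace $(u,v)$ by $(w^{-1}u,wv)$ in \eqref{form} and subtract \eqref{form}. The second integral cancels. A term in which a derivative falls on $w$ contains $u$ or $v$ multiplied by a function of size $\kappa$, and is estimated as claimed. There remains
\[
\iint\sk(x-y)\Big(\frac{w(x)}{w(y)}-1\Big)\nabla(au)(y)\cdot\nabla(av)(x)\,dy\,dx .
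\]
We integrate by parts in $y$. Since $|w(x)/w(y)-1|\lesssim\kappa(y)|x-y|\jp{x-y}^C$, the new kernel is bounded by $C_j\kappa(y)|x-y|^{2-\alpha-d}\jp{x-y}^{-j}$ for every $j$. The Schur test gives the result.
\end{proof}

In particular $H$ extends to a bounded operator from $w^{-1}E$ to $w^{-1}E'$. We apply the lemma to $wu$ and $w\bar u$, with $p_1=p_2=1$ and $\kappa=C/r$. By coercivity we get
\begin{equation}\label{cacc}
\nr{wu}_E\lesssim\nr{wHu}_{E'}+\nr{wu/r}\qquad\text{whenever }wu\in E .
\end{equation}

\begin{lemma}\label{lem-weight}
Let $s\in\R$. Then $\jp{\la x}^sR(-\la^2)\jp{\la x}^{-s}$ is bounded from $\Kc'$ to $\Kc$ uniformly in $\la\in\,]0,1]$.
\end{lemma}

\begin{proof}
By transposition we can assume $s>0$. Let $w=\jp{\mu x}^s$ with $\mu=c\la$ and $c\leq1$. Lemma \ref{lem-conj} applies with $\kappa=2s\mu^2r/(1+\mu^2r^2)\leq s\mu$. So $wHw^{-1}-H$ has norm $O(c)$ from $\Kc$ to $\Kc'$. For $c$ small, $w(H+\la^2)w^{-1}$ is thus uniformly invertible. Its inverse is $wR(-\la^2)w^{-1}$ by uniqueness in $H^1$.
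\end{proof}

For $\la\geq1$ the operator $H+\la^2$ is elliptic with parameter and $\nr J\leq1$. The standard pseudo-differential calculus then gives, for $s,\sigma\in\R$,
\begin{equation}\label{pdo}
\nr{r^s\jp{D/\la}^{\sigma+2}J\jp{D/\la}^{-\sigma}r^{-s}}\lesssim1,\qquad\la\geq1 .
\end{equation}

Let $z=\la^2\zeta\in\C_+$ with $|\zeta|=1$, and set $X=\la^2R(z)$. The resolvent identity reads
\begin{equation}\label{res-id}
X=J\big(1+(1+\zeta)X\big).
\end{equation}
By iteration, $X^n$ is a finite linear combination, with bounded coefficients, of terms
\begin{equation}\label{expand}
J^k\quad(k\geq n)\qquad\text{and}\qquad J^kX^jJ^{k'}\quad(k,k'\geq n+2,\ 1\leq j\leq n).
\end{equation}

\subsection{The commutator argument}

Let $A$ be a self-adjoint operator whose unitary group leaves $H^1$ invariant. We set $H_0=H$ and assume that the commutators $H_{j+1}=[H_j,iA]$ are bounded from $H^1$ to $H^{-1}$. Then $H_j=P_j-iB_j$ with $P_j$ and $B_j$ symmetric. Given $n\geq1$ we set
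\[
H(\e)=\sum_{j=0}^{n+1}\frac{(-i\e)^j}{j!}H_j .
\]
For $z\in\C_+$ and $\e\in\,]0,1]$ we have
\begin{equation}\label{imag}
-\Im\jp{(H(\e)-z)u,u}\geq\jp{Bu,u}+\e\jp{P_1u,u}-\e^2\sum_{j=2}^{n+1}|\jp{H_ju,u}| .
\end{equation}
The operator $B_1$ does not appear in \eqref{imag}. This is why it need not be small.

\begin{proposition}\label{prop-comm}
Let $z\in\C_+$, $\la=|z|^{1/2}$ and $\e_0\in\,]0,1]$. Assume that $\nr{H_{n+2}}_{\Lc(\Kc,\Kc')}\leq C_0$ and that
\begin{equation}\label{apriori}
\e\nr u_\Kc\leq C_0\nr{(H(\e)-z)u}_{\Kc'}\qquad\text{for }u\in H^1,\ 0<\e\leq\e_0 .
\end{equation}
Then, with $C$ depending only on $C_0$ and $n$,
\[
|\jp{R(z)^nf,g}|\leq C(\e_0\la^2)^{-n}\nr{\jp{\e_0A}^{n+2}f}\,\nr{\jp{\e_0A}^{n+2}g}.
\]
\end{proposition}

\begin{proof}
The operator $H(\e)-z:\Kc\to\Kc'$ is invertible for $\e$ close to $0$, hence for all $\e\leq\e_0$ by \eqref{apriori} and continuity. Let $R_\e$ be its inverse. We have $\partial_\e H(\e)=[H(\e),A]+c_n\e^{n+1}H_{n+2}$ for a constant $c_n$. Under our assumptions $R_\e$ preserves the domain of $A$, and $[R_\e,A]=-R_\e[H(\e),A]R_\e$ (see \cite{ABG}). Therefore
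\[
\partial_\e R_\e^n=[R_\e^n,A]-c_n\e^{n+1}\sum_{k=1}^nR_\e^kH_{n+2}R_\e^{n+1-k}.
\]
Since $\nr u_{\Kc'}\leq\la^{-1}\nr u\leq\la^{-2}\nr u_\Kc$, we have $\nr{R_\e^n}\lesssim(\e\la^2)^{-n}$, and the last term above has norm $O(\la^{-2n})$.

We normalize $f$ and $g$ so that the two norms in the statement equal $1$, and set
\[
f_\e=\sum_{j=0}^{n+1}\frac{(-\e A)^jf}{j!},\qquad g_\e=\sum_{j=0}^{n+1}\frac{(\e A)^jg}{j!},\qquad F(\e)=\jp{R_\e^nf_\e,g_\e}.
\]
The vectors $f_\e$ and $g_\e$ are bounded, while $\partial_\e f_\e+Af_\e$ and $\partial_\e g_\e-Ag_\e$ are $O(\e^{n+1}\e_0^{-n-2})$. In $F'(\e)$ the terms containing $Af_\e$ or $Ag_\e$ cancel, so
\[
|F'(\e)|\lesssim\la^{-2n}\big(1+\e\,\e_0^{-n-2}\big).
\]
As $|F(\e_0)|\lesssim(\e_0\la^2)^{-n}$, we conclude by integrating from $0$ to $\e_0$.
\end{proof}

\section{Low and intermediate frequency estimates}\label{s-bounded}

In this section we prove Theorem \ref{th-res} for $\la\leq\Lambda$, where $\Lambda\geq1$ is arbitrary. We take $A=-i\,x\cdot\nabla-\frac{id}2$. Then $H_j$ is the $j$-th derivative at $\theta=0$ of
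\[
-e^{2\theta}\divg G(e^{-\theta}x)\nabla-i\,a(e^{-\theta}x)\jp{e^\theta D}^\alpha a(e^{-\theta}x).
\]
Its form is a sum of terms like those of \eqref{form}, with $G$ replaced by a bounded matrix, $K$ by a symbol of order $\alpha-2$, and each factor $a$ by some $(x\cdot\nabla)^ka$. By \eqref{h-a} we have $\nr{((x\cdot\nabla)^ka)u}\lesssim\nr u_E$. Hence
\begin{equation}\label{Hj}
H_j\in\Lc(E,E'),
\end{equation}
and Lemma \ref{lem-conj} holds for $H_j$ with the same proof.

\begin{proposition}\label{prop-bounded}
There are $\e_0$ and $C_0$ such that \eqref{apriori} holds for all $z\in\C_+$ with $|z|\leq\Lambda^2$.
\end{proposition}

\begin{proof}
We have $P_1=-\divg(2G-(x\cdot\nabla)G)\nabla$, so there is a ball $\Bc$ such that
\[
\jp{P_1u,u}\geq\nr{\nabla u}^2-C\nr{\nabla u}_{L^2(\Bc)}^2 .
\]
Let $f=(H(\e)-z)u$. We have $\jp{Bu,u}\geq\nr{au}^2$, and \eqref{Hj} gives $|z|\nr u^2\lesssim\nr u_E^2+\nr f_{\Kc'}\nr u_\Kc$. With \eqref{imag} we obtain, for small $\e$,
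\begin{equation}\label{core}
\nr u_\Kc^2\lesssim\e^{-1}\nr f_{\Kc'}\nr u_\Kc+\nr{\nabla u}_{L^2(\Bc)}^2 .
\end{equation}

Assume that the statement is false. Then there are $\e_k\to0$, $z_k\to z_\infty$ and $u_k$ such that $\nr{u_k}_\Kc=1$ and $\nr{f_k}_{\Kc'}=o(\e_k)$, the norms being those for $\la=|z_k|^{1/2}$. By \eqref{core}, $\nr{\nabla u_k}_{L^2(\Bc)}$ is bounded below. By \eqref{Hj}, $g_k=(H-z_k)u_k$ goes to $0$ in $\Kc'$. Along a subsequence $u_k$ converges weakly in $E$ to a solution $u$ of $(H-z_\infty)u=0$.

If $z_\infty=0$ then $u=0$, since $H$ is injective on $E$. If $z_\infty\neq0$ then $u\in H^1$, and the imaginary part of the equation gives $Bu=0$. Thus $Pu=z_\infty u$, and again $u=0$ since $P$ has no eigenvalue \cite{KT}. So $u_k\to0$ in $L^2_{\rm loc}$. Now \eqref{cacc} with $w=r^{-2}$ gives
\[
\nr{r^{-2}u_k}_E\lesssim\nr{g_k}_{\Kc'}+|z_k|\,\nr{u_k/r}+\nr{r^{-3}u_k}.
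\]
The right-hand side goes to $0$, because $|z_k|^{1/2}u_k$ and $u_k/r$ are bounded in $L^2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-A}
For $k\geq N$ and $\la\leq1$ we have $\nr{\jp A^NJ^k\jp{\la x}^{-N}}\lesssim1$.
\end{lemma}

\begin{proof}
Let $|u|_{j,s}=\sum_{l\leq j}\nr{\jp{\la x}^sA^lu}$. By commutation, $A^jJu$ is a linear combination of terms
\[
\la^2R(-\la^2)H_{j_1}R(-\la^2)\cdots H_{j_q}R(-\la^2)A^lu,\qquad q\geq0,\ l\leq j .
\]
Lemma \ref{lem-weight}, \eqref{Hj} and Lemma \ref{lem-conj} give $\nr{\jp{\la x}^sA^jJu}_\Kc\lesssim\la|u|_{j,s}$. On the other hand $\nr{\jp{\la x}^{s-1}Av}\lesssim\la^{-1}\nr{\jp{\la x}^sv}_\Kc$. Thus $|Ju|_{j,s}+|Ju|_{j+1,s-1}\lesssim|u|_{j,s}$, and we iterate.
\end{proof}

The lemma also holds for $J^*$, by complex conjugation. Propositions \ref{prop-comm} and \ref{prop-bounded} show that $\jp A^{-n-2}X^j\jp A^{-n-2}$ is uniformly bounded for $j\leq n$ and $\la\leq\Lambda$. With \eqref{expand} and Lemmas \ref{lem-weight} and \ref{lem-A}, this proves \eqref{res-low}. Using \eqref{pdo} in place of these two lemmas, we get \eqref{res-high} for $1\leq\la\leq\Lambda$.

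\section{High frequency estimates}\label{s-high}

We now prove \eqref{res-high} for large $\la$, with the conjugate operator of \cite[Section 5]{KR}. We set $h=1/\la$ and $z=\la^2\zeta$. If $\zeta$ is outside a fixed neighborhood of $1$ then $\nr{R(z)}\lesssim\la^{-2}$. So we can assume that $|\zeta-1|$ is as small as we wish.

We use the following classical result (\cite[Proposition 8.1]{BR}, see also \cite[Section 5]{KR}). Under \eqref{h-G} and \eqref{h-gcc} there are a real function $f_c\in C_0^\infty(\R^{2d})$, $\beta\geq0$, $c_0>0$ and a compact neighborhood $I\subset\,]\frac12,2[$ of $1$ such that
\[
\{p,x\cdot\xi+f_c\}+\beta a^2\geq c_0\quad\text{on }p^{-1}(I),
\]
with $\beta=0$ if there is no bounded trajectory. The behavior of $a$ at infinity plays no role, since we can first cut $a$ off outside a ball which contains the bounded trajectories. After multiplication by a function of $p$, we can assume that $f_c$ vanishes near $\xi=0$.

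We take as conjugate operator
\[
A_h=-i\,x\cdot\nabla-\tfrac{id}2+h^{-1}{\rm Op}_h^w(f_c).
\]
The last term is symmetric and bounded on $L^2$ and $H^1$, so $A_h$ is self-adjoint and its group preserves $H^1$. Let $S(m)$ be the class of symbols with $|\partial_x^\gamma\partial_\xi^{\gamma'}b|\lesssim m\jp x^{-|\gamma|}\jp\xi^{-|\gamma'|}$. The symbol of $A_h$ is bounded in $S(\jp x\jp\xi)$ and that of $H$ is in $S(\jp\xi^2)$. So the symbols of the $H_j$ are bounded in $S(\jp\xi^2)$, and the $H_j$ are uniformly bounded from $\Kc$ to $\Kc'$.

Let $\psi\in C_0^\infty(\R^d\setminus\{0\},[0,1])$ be such that $\psi(\xi)=1$ for $(x,\xi)\in p^{-1}(I)$. For $C$ large we have on $\R^{2d}$
\[
\{p,x\cdot\xi+f_c\}+\beta a^2\psi^2+C(p-1)^2\jp\xi^{-2}\gtrsim\jp\xi^2 .
\]
Since $\nr u_\Kc$ is equivalent to $\la\nr{\jp{hD}u}$, the G\aa rding inequality \cite{Zwo} gives for small $h$
\[
\jp{P_1u,u}+\beta\la^2\nr{\psi(hD)au}^2+C\nr{(P-\la^2)u}_{\Kc'}^2\gtrsim\nr u_\Kc^2 .
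\]
We also have $\jp{Bu,u}\gtrsim\la^\alpha\nr{\psi(hD)au}^2$. Let $\e_0=c\la^{\ta-2}$ with $c$ small. For $\e\leq\e_0$ and $f=(H(\e)-z)u$, we deduce from \eqref{imag} that
\[
\e\nr u_\Kc^2\lesssim\nr f_{\Kc'}\nr u_\Kc+\e\nr{(P-\la^2)u}_{\Kc'}^2 .
\]
Finally
\[
\nr{(P-\la^2)u}_{\Kc'}\leq\nr f_{\Kc'}+C\big(|\zeta-1|+\e+\la^{\alpha-2}\big)\nr u_\Kc .
\]
Hence \eqref{apriori} holds uniformly for $\la$ large and $\zeta$ close to $1$.

Since $\e_0\lesssim h$ we have $\nr{\jp{\e_0A_h}^Nf}\lesssim\nr{r^N\jp{hD}^Nf}$. By Proposition \ref{prop-comm} and \eqref{pdo}, each term of \eqref{expand}, multiplied on both sides by $r^{-n-2}$, has norm $O(\e_0^{-n})$. This gives \eqref{res-high} and completes the proof of Theorem \ref{th-res}.

\section{Solutions at zero frequency}\label{s-zero}

From now on we assume \eqref{h-lim}. We fix $\eta\in\,]0,\frac14]$ such that no eigenvalue $\mu$ of $L$ satisfies $\nu<\Re\sqrt\mu\leq\nu+2\eta$. If $\Omega=\emptyset$, we let $\nu\geq1$ be arbitrary and set $\eta=\frac14$ and $\Ec=\{0\}$. With this convention all the limits in Lemma \ref{lem-blow} below vanish, and the arguments of Sections \ref{s-zero} and \ref{s-low} apply as they stand.

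\subsection{The model operator}

Let $\Cc=\{\rho\theta:\rho>0,\ \theta\in\Omega\}$. We denote by
\[
H_\infty=-\Delta-iV(y/|y|)|y|^{-2}
\]
the maximal sectorial operator on $L^2(\Cc)$ with form domain $H_0^1(\Cc)$. Functions on $\Cc$ are extended by $0$. For $\omega\in\Ec$ we set $(\Uc\omega)(\rho\theta)=(\rho^{\sN-\nu_0}\omega)(\theta)$. For $\rho\geq1$ we define the weight
\[
w_\rho=\min(r/\rho,\rho/r)^{\nu+10}.
\]
The trace theorem gives
\begin{equation}\label{trace}
\rho^{\nu_0}|\ell_\rho u|\lesssim\nr{w_\rho u}_E .
\end{equation}

\begin{lemma}\label{lem-blow}
Let $\rho_k\to+\infty$ and assume that $\nr{w_{\rho_k}u_k}_E$ is bounded. Along a subsequence, $\rho_k^{\nu_0}u_k(\rho_k\,\cdot)$ converges weakly in $H^1_{\rm loc}(\R^d\setminus\{0\})$ to a function $U$ which vanishes outside $\overline\Cc$. For $\psi\in C_0^\infty(\Cc)$ and $\psi_k=\rho_k^{-\nu_0}\psi(\cdot/\rho_k)$, the norm $\nr{w_{\rho_k}^{-1}\psi_k}_E$ is bounded and $(Hu_k,\psi_k)\to(H_\infty U,\psi)$.
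\end{lemma}

We call $U$ a \emph{limit at scale $\rho_k$}. The convergence is strong in $L^2_{\rm loc}(\R^d\setminus\{0\})$ and in $L^2$ of each sphere centered at $0$.

\begin{proof}
The rescaled functions $U_k$ are bounded in $H^1_{\rm loc}$, and $\rho_ka(\rho_ky)U_k$ is bounded in $L^2_{\rm loc}$. With \eqref{h-lim} this gives the first statement. The first two integrals in \eqref{form} converge by \eqref{h-G} and \eqref{h-lim}. On compact subsets of $\Cc$, the function $a(\rho_k\,\cdot)$ is $O(1/\rho_k)$ and has bounded second derivatives, so it goes to $0$ in $C^1$. Thus $\nr{w_{\rho_k}^{-1}\psi_k}_E$ is bounded and $\nr{w_{\rho_k}^{-1}\nabla(a\psi_k)}\to0$. Hence the third integral goes to $0$.
\end{proof}

In the next two statements the exponents satisfy
\begin{equation}\label{gammas}
-\nu<\gamma_1\leq\gamma_2\leq\nu+\eta,\qquad\gamma_1,\gamma_2\neq\nu .
\end{equation}

\begin{lemma}\label{lem-liouville}
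Let $U\in H^1_{\rm loc}(\R^d\setminus\{0\})$ vanish outside $\overline\Cc$ and satisfy $H_\infty U=0$ in $\Cc$. Assume that the $L^2$ norm of $|\nabla U|+|U|/|y|$ on $\{\rho\leq|y|\leq2\rho\}$ is $O(\rho^{\gamma_1})$ as $\rho\to0$ and $O(\rho^{\gamma_2})$ as $\rho\to+\infty$. If $\gamma_1<\nu<\gamma_2$ then $U=\Uc\ell_1U$. Otherwise $U=0$.
\end{lemma}

\begin{proof}
The function $W(s)=e^{\nu_0s}U(e^s\,\cdot)$ belongs to $L^2_{\rm loc}(\R,H_0^1(\Omega))$ and solves $W''=LW$. Let $\chi$ be smooth, equal to $0$ for $s\leq0$ and to $1$ for $s\geq1$. Then $F=(\partial_s^2-L)(\chi W)$ has compact support. Let $\hat F(\zeta)=\int e^{-s\zeta}F(s)\,ds$. The meromorphic function $(\zeta^2-L)^{-1}\hat F(\zeta)$ is the Laplace transform of $\chi W$ for $\Re\zeta>\gamma_2$, and of $(\chi-1)W$ for $\Re\zeta<\gamma_1$. In vertical strips we have $\nr{(\zeta^2-L)^{-1}}=O(|\zeta|^{-2})$ at infinity. By inversion, $W$ is the sum of the residues of $e^{s\zeta}(\zeta^2-L)^{-1}\hat F(\zeta)$ in $\gamma_1\leq\Re\zeta\leq\gamma_2$. The only possible poles there are the $\sqrt\mu$ with real part $\nu$. So $W=e^{s\sN}\omega$ with $\omega\in\Ec$, and $\omega=0$ unless $\gamma_1<\nu<\gamma_2$.
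\end{proof}

\subsection{Weighted estimates}

For a positive function $m$ on $[1,+\infty[$ we set
\[
\nr u_m=\sup_{\rho\geq1}\frac{\nr{w_\rho u}_E}{m(\rho)},\qquad\nr f_m'=\sup_{\rho\geq1}\frac{\nr{w_\rho f}_{E'}}{m(\rho)} .
\]
When $m(\rho)=\rho^\gamma$ we write $\nr u_\gamma$ and $\nr f_\gamma'$. Thus $\Zc$ is the set of solutions of $H\phi=0$ with $\nr\phi_\gamma<\infty$ for all $\gamma>\nu$.

\begin{proposition}\label{prop-zero}
Assume \eqref{gammas}. For $\tau\geq1$ let $m(\rho)=(\rho/\tau)^{\gamma_1}$ if $\rho\leq\tau$ and $m(\rho)=(\rho/\tau)^{\gamma_2}$ if $\rho\geq\tau$. Let $e_\tau(u)=\tau^{\nu_0}|\ell_\tau u|$ if $\gamma_1<\nu<\gamma_2$, and $e_\tau(u)=0$ otherwise.
\begin{enumerate}[\rm(i)]
\item There is a ball $\Bc$ such that, uniformly in $\tau$ and for all $u$ with $\nr u_m<\infty$,
\[
\nr u_m\lesssim\nr{Hu}_m'+e_\tau(u)+m(1)^{-1}\nr u_{L^2(\Bc)}.
\]
\item Let $H\phi=0$. If $\nr\phi_\gamma<\infty$ for some $\gamma<\nu$ then $\phi=0$. If $\nr\phi_{\nu+\eta}<\infty$ then $\phi\in\Zc$.
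\item If $\gamma_1<\nu$, the last term in {\rm(i)} can be removed for $\tau$ large. In particular, for $0\leq\gamma<\nu$,
\begin{equation}\label{below}
\nr u_\gamma\lesssim\nr{Hu}_\gamma'\qquad\text{whenever }\nr u_\gamma<\infty .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\stepp Suppose that (i) fails. Then there are $\tau_k$ and $u_k$ such that $\nr{u_k}_{m_k}=1$ while the right-hand side, with the ball of radius $k$, goes to $0$. We choose $\rho_k$ with $\nr{w_{\rho_k}u_k}_E\geq\frac12m_k(\rho_k)$. By \eqref{cacc} we have $\nr{w_{\rho_k}u_k/r}\gtrsim m_k(\rho_k)$. The shell where $r\simeq2^j\rho_k$ contributes to this norm at most
\[
C2^{-(\nu+10)|j|}m_k(2^j\rho_k)\leq C2^{-|j|}m_k(\rho_k).
\]
So there is a fixed $T$ such that
\begin{equation}\label{nonvan}
\nr{u_k/r}_{L^2(\rho_k/T\leq r\leq T\rho_k)}\gtrsim m_k(\rho_k).
\end{equation}
If $\rho_k$ has a bounded subsequence, this contradicts the smallness of the last term in (i). So $\rho_k\to+\infty$. After extraction, $\tau_k/\rho_k$ goes to $+\infty$, to $0$, or to a positive number. In the last case we can replace $\rho_k$ by $\tau_k$.

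Let $U$ be a limit of $u_k/m_k(\rho_k)$ at scale $\rho_k$. It is not zero by \eqref{nonvan}, and $H_\infty U=0$ since $\nr{Hu_k}'_{m_k}\to0$. In the three cases it satisfies the bounds of Lemma \ref{lem-liouville} with the exponents $(\gamma_1,\gamma_1)$, $(\gamma_2,\gamma_2)$ and $(\gamma_1,\gamma_2)$ respectively. So we are in the third case, $\gamma_1<\nu<\gamma_2$, and $U=\Uc\ell_1U$. But $|\ell_1U|=\lim e_{\tau_k}(u_k)=0$, which is a contradiction.

\stepp For (ii) we can assume $\gamma\geq0$. We apply (i) with $\gamma_1=-\nu/2$ and $\gamma_2=\gamma$. This gives $\nr{w_\rho\phi}_E\lesssim\rho^{-\nu/2}\nr\phi_{L^2(\Bc)}$ for $\rho\leq\tau$, hence for all $\rho$. Then $\phi\in E$, so $\phi=0$. The second claim follows in the same way, with $\gamma_1>\nu$ arbitrarily close to $\nu$ and $\gamma_2=\nu+\eta$.

\stepp For (iii) we repeat the first argument with $\tau_k\to+\infty$. Only the case of bounded $\rho_k$ changes. In this case a subsequence of $u_k/m_k(1)$ converges weakly in $w_1^{-1}E$ to some $\phi$ with $H\phi=0$ and $\nr\phi_{\gamma_1}<\infty$. It is not zero by \eqref{nonvan}, which contradicts (ii).
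\end{proof}

\begin{proposition}\label{prop-Z}
\begin{enumerate}[\rm(i)]
\item There is a linear map $\Pc:L^2_{\rm loc}\to\Zc$ such that
\begin{equation}\label{above}
\nr{u-\Pc u}_{\nu+\eta}\lesssim\nr{Hu}'_{\nu+\eta}\qquad\text{whenever }\nr u_{\nu+\eta}<\infty .
\end{equation}
\item For large $\tau$ the map $\ell_\tau:\Zc\to\Ec$ is bijective. Given $\e\in\,]0,\eta]$, its inverse satisfies for large $\tau$ and all $\rho\geq1$
\begin{equation}\label{Phi}
\nr{w_\rho\Phi_\tau\omega}_E\lesssim\tau^{\nu_0}\Big(\frac\rho\tau\Big)^\nu\max\Big(\frac\rho\tau,\frac\tau\rho\Big)^\e|\omega| .
\end{equation}
Moreover $(\Phi_\tau\omega)(\tau\,\cdot)\to\Uc\omega$ weakly in $H^1_{\rm loc}(\R^d\setminus\{0\})$ as $\tau\to+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\stepp We apply Proposition \ref{prop-zero}(iii) to $\phi\in\Zc$, with $\gamma_1=\nu-\e$ and $\gamma_2=\nu+\e$. This shows that $\ell_\tau$ is injective on $\Zc$, so $\dim\Zc\leq\dim\Ec$. It also gives \eqref{Phi} once we know that $\ell_\tau$ is onto. The convergence then follows from Lemmas \ref{lem-blow} and \ref{lem-liouville}.

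\stepp Let $\Bc$ be the ball given by Proposition \ref{prop-zero}(i) for $\gamma_1=\gamma_2=\nu+\eta$. Restriction to $\Bc$ is injective on $\Zc$. We define $\Pc u$ as the element of $\Zc$ closest to $u$ in $L^2(\Bc)$. If \eqref{above} fails, there are $u_k$ with $\Pc u_k=0$, $\nr{u_k}_{\nu+\eta}=1$ and $\nr{Hu_k}'_{\nu+\eta}\to0$. Then $\nr{u_k}_{L^2(\Bc)}$ is bounded below, so a weak limit $\phi$ is not zero. But $\phi\in\Zc$ by Proposition \ref{prop-zero}(ii), and $\Pc\phi=0$. This proves (i).

\stepp It remains to show that $\dim\Zc\geq\dim\Ec$. Let $\chi\in C_0^\infty$ be radial and equal to $1$ for $|y|\leq2$. For $\omega\in\Ec$, the function $F=H_\infty(\chi\,\Uc\omega)$ belongs to $L^2(\Cc)$ and is supported in a fixed annulus. Let $u_\tau\in E$ solve $Hu_\tau=\tau^{-\nu_0-2}F(\cdot/\tau)$. Then
\[
\nr{u_\tau}_E\lesssim|\omega|\qquad\text{and}\qquad\nr{Hu_\tau}'_{\nu+\eta}\lesssim\tau^{-\nu-\eta}|\omega| .
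\]
Any limit of $u_\tau$ at scale $\tau$ solves $H_\infty U=F$. It is equal to $\chi\,\Uc\omega$ by Lemma \ref{lem-liouville} with $\gamma_1=\gamma_2=0$. For fixed $\rho\in\,]0,1]$, \eqref{above} and \eqref{trace} now give, as $\tau\to+\infty$,
\[
\tau^{\nu_0}\ell_{\rho\tau}\Pc u_\tau=\rho^{\sN-\nu_0}\omega+O\big(\rho^{\nu+\eta-\nu_0}|\omega|\big)+o(1).
\]
Since $\nr{\rho^{-\sN}}\lesssim\rho^{-\nu-\eta/2}$, the linear map $\omega\mapsto\Pc u_\tau$ is injective if we choose $\rho$ small and then $\tau$ large.
\end{proof}

For any fixed norm on $\Zc$ and any $\e>0$, we deduce from \eqref{Phi} and \eqref{trace} that
\begin{equation}\label{Phi-size}
\nr{\Phi_\tau}_{\Lc(\Ec,\Zc)}\lesssim\tau^{\nu_0-\nu+\e},\qquad\nr{\ell_\tau}_{\Lc(\Zc,\Ec)}\lesssim\tau^{\nu-\nu_0+\e}.
\end{equation}

\section{Low frequency asymptotics}\label{s-low}

In this section we prove Theorem \ref{th-low}. We use the unitary dilation $(\Theta_\la g)(y)=\la^{-d/2}g(y/\la)$. We say that $g_\la$ \emph{scales to} $g$ if $g_\la$ is bounded in $L^2$ and $\Theta_\la g_\la\rightharpoonup g$ as $\la\to0$. Functions of $H_\infty$ act on $L^2(\R^d)$ after restriction to $\Cc$.

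\begin{lemma}\label{lem-limit}
Let $\zeta\notin\mathcal Q$. If $g_\la$ scales to $g$, then $\la^2R(\la^2\zeta)g_\la$ scales to $(H_\infty-\zeta)^{-1}g$.
\end{lemma}

\begin{proof}
The function $u_\la=\la R(\la^2\zeta)g_\la$ is bounded in $\Kc$, so $\Theta_\la(\la u_\la)=\la^{-\nu_0}u_\la(\cdot/\la)$ is bounded in $H^1$. By Lemma \ref{lem-blow}, any weak limit $U$ vanishes outside $\overline\Cc$ and solves $(H_\infty-\zeta)U=g$ in $\Cc$. It belongs to $H_0^1(\Cc)$, since $\partial\Omega$ is Lipschitz and the Hardy inequality allows a cut-off near the origin. This determines $U$.
\end{proof}

\subsection{Powers of the elliptic resolvent}

\begin{proposition}\label{prop-inner}
There is an integer $k>\nu+2$ with the following property. For every $s\geq0$ there are $\delta$ and uniformly bounded operators $T_\la:\jp{\la x}^sL^2\to\Ec$ such that, for small $\la$,
\[
J^k=\la^{\frac d2}\Phi_{1/\la}T_\la+O(\la^{1+\nu+\eta})\quad\text{in }\Lc\big(\jp{\la x}^sL^2,L^{2,-\delta}\big).
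\]
If $g_\la$ scales to $g$, then $T_\la g_\la$ converges to
\begin{equation}\label{T0}
T_0g=\lim_{\rho\to0}\rho^{\nu_0-\sN}\ell_\rho(H_\infty+1)^{-k}g .
\end{equation}
\end{proposition}

\begin{proof}
\stepp Let $\nr{\jp{\la x}^{-s}g}\leq1$. We set $\vartheta=\jp{\la x}^{-s-1}$ and $u_j=\la^{-1}\vartheta J^jg$. By Lemma \ref{lem-weight}, for $j\geq1$,
\begin{equation}\label{start}
\nr{u_j}_E+\la^2\nr{ru_j}\lesssim1 .
\end{equation}
For $j\geq2$ we have
\[
Hu_j=\la^2(u_{j-1}-u_j)-(\vartheta H\vartheta^{-1}-H)u_j .
\]
We test the last term against $w_\rho v$ and use Lemma \ref{lem-conj} with $\kappa=C\la^2r/(1+\la^2r^2)$, $p_1=w_\rho$ and $p_2=w_\rho r\kappa$. We get
\begin{equation}\label{source}
\nr{w_\rho Hu_j}_{E'}\lesssim\la^2\nr{w_\rho r(u_{j-1}-u_j)}+\nr{w_\rho\min(1,\la^2r^2)\,\sD u_j}.
\end{equation}
The right-hand side is bounded, by \eqref{start}. Suppose that $\nr{u_{j-1}}_\gamma+\nr{u_j}_\gamma\lesssim\la^\gamma$ for some $\gamma\in[0,\nu[$. Summing over dyadic shells, we see that the right-hand side of \eqref{source} is also $O((\la\rho)^{\gamma+2})$. Therefore
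\[
\nr{Hu_j}'_{\gamma'}\lesssim\la^{\gamma'}\qquad\text{for }0\leq\gamma'\leq\gamma+2 .
\]
If in addition $\gamma'<\nu$, then \eqref{below} gives $\nr{u_j}_{\gamma'}\lesssim\la^{\gamma'}$. Here the norm is finite because $u_j\in E$.

We start from $\gamma=0$, which is given by \eqref{start}, and reach $\gamma=\nu-\frac14$ in a number of steps which depends only on $\nu$. A last step, with \eqref{above} in place of \eqref{below}, shows that for $k$ large and independent of $s$
\begin{equation}\label{inner}
\nr{u_k-\Pc u_k}_{\nu+\eta}\lesssim\la^{\nu+\eta}.
\end{equation}

\stepp We set $T_\la g=\la^{-\nu_0}\ell_{1/\la}\Pc u_k$, so that $\Pc u_k=\la^{\nu_0}\Phi_{1/\la}T_\la g$. It is bounded by \eqref{trace}, \eqref{start} and \eqref{inner}. We have
\[
J^kg-\la^{\frac d2}\Phi_{1/\la}T_\la g=\la\vartheta^{-1}(u_k-\Pc u_k)+\la(\vartheta^{-1}-1)\Pc u_k .
\]
For $\delta$ large, the first term is $O(\la^{1+\nu+\eta})$ in $L^{2,-\delta}$ by \eqref{inner}. The second is $O(\la^{3+\nu-\eta})$, by \eqref{Phi-size} and since $|\vartheta^{-1}-1|\lesssim\la^2r^{s+3}$.

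\stepp Assume that $g_\la$ scales to $g$, and let $\omega$ be an accumulation point of $T_\la g_\la$. By Lemma \ref{lem-limit}, the limit of $u_k$ at scale $1/\la$ is $\jp y^{-s-1}(H_\infty+1)^{-k}g$. By Proposition \ref{prop-Z}, that of $\Pc u_k$ is $\Uc\omega$. Then \eqref{inner} and \eqref{trace} give
\[
\jp\rho^{-s-1}\ell_\rho(H_\infty+1)^{-k}g=\rho^{\sN-\nu_0}\omega+O(\rho^{\nu+\eta-\nu_0}).
\]
So the limit \eqref{T0} exists and equals $\omega$.
\end{proof}

\subsection{Asymptotics of the resolvent}

\begin{proof}[Proof of Theorem \ref{th-low}]
\stepp Let $n\geq2k$ and $z=\la^2\zeta$ with $|\zeta|=1$. By \eqref{res-id},
\[
\la^{2n}R(z)^n=J^kQ_\la J^k,\qquad Q_\la=\big(1+(1+\zeta)X\big)^{2k}X^{n-2k}.
\]
By \eqref{res-low} there is $s$ such that $Q_\la$ is uniformly bounded from $\jp{\la x}^{-s}L^2$ to $\jp{\la x}^sL^2$. We apply Proposition \ref{prop-inner} to the left factor $J^k$, and its transpose to the right one. By \eqref{Phi-size} we have $\la^{d/2}\nr{\Phi_{1/\la}}\lesssim\la^{1+\nu-\eta/2}$. Thus
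\[
\la^{2n}R(z)^n=\la^d\,\Phi_{1/\la}M(z)\Phi_{1/\la}^\top+O\big(\la^{2+2\nu+\eta/2}\big),\qquad M(z)=T_\la Q_\la T_\la^\top .
\]
This is the stated expansion with $\eta_0=\eta/4$, and $M(z)$ is bounded.

Let $\omega\in\Ec$. For $g\in L^2$ we have $(\Theta_\la T_\la^\top\omega,g)=(\omega,T_\la\Theta_\la^{-1}g)\to(\omega,T_0g)$. So $T_\la^\top\omega$ scales to $T_0^\top\omega$. By Lemma \ref{lem-limit} and Proposition \ref{prop-inner}, for fixed $\zeta\in\C_+$,
\begin{equation}\label{Mlim}
M(\la^2\zeta)\to T_0\,(H_\infty+1)^{2k}(H_\infty-\zeta)^{-n}\,T_0^\top .
\end{equation}

\stepp It remains to compute this limit. The projection $\Pi$, acting in the angular variable, commutes with $H_\infty$. On its range $L^2(\rho^{d-1}d\rho,\Ec)$, the kernel of $e^{-tH_\infty}$ is
\[
\frac1{2t}(\rho\rho')^{-\nu_0}\,e^{-\frac{\rho^2+\rho'^2}{4t}}\,I_\sN\Big(\frac{\rho\rho'}{2t}\Big),
\]
where $I$ is the modified Bessel function. This is the classical formula when $\sN^2$ is a positive number. It extends to $\Re\sN^2>0$ by analyticity of the corresponding sectorial forms, and then to matrices by the Cauchy formula. We set
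\[
\mathfrak h_t=2(4t)^{-1-\sN}\Gamma(1+\sN)^{-1},\qquad W_t\omega=e^{-|y|^2/4t}\,\Uc\mathfrak h_t\omega .
\]
A direct computation shows that $W_t\omega$ solves the heat equation in the form domain, so $e^{-t'H_\infty}W_t=W_{t+t'}$. We have $\nr{W_t}\lesssim t^{-1-\nu}$ for $t\leq1$.

We write $(H_\infty+1)^{-k}$ as a Laplace transform of the semigroup and let $\rho\to0$ in the kernel, first for $g$ compactly supported away from the origin. With \eqref{T0} this gives
\[
T_0^\top\omega=\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-t}W_t\omega\,dt=\lim_{t'\to0}(H_\infty+1)^{-k}W_{t'}\omega .
\]
Hence, for $\zeta<0$,
\[
(H_\infty+1)^k(H_\infty-\zeta)^{-n}T_0^\top\omega=\lim_{t'\to0}(H_\infty-\zeta)^{-n}W_{t'}\omega=\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{t\zeta}W_t\omega\,dt .
\]
By \eqref{T0} again, the right-hand side of \eqref{Mlim} is then
\[
\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{t\zeta}\,\mathfrak h_t\,dt=M_0(\zeta).
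\]
Both sides are holomorphic outside $\mathcal Q$, so the equality holds on $\C_+$.
\end{proof}

\section{Local energy decay}\label{s-decay}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $n$ be large. For $u_0\in H^4$ and $z\in\C_+$ we have
\begin{equation}\label{regul}
R(z)^nu_0=(z+1)^{-2}R(z)^{n-2}\big(R(z)-R(-1)\big)^2(H+1)^2u_0 .
\end{equation}
So $R(z)^nu_0$ is integrable on horizontal lines of $\C_+$, and the Fourier inversion formula gives
\[
e^{-itH}u_0=\frac{(n-1)!}{2i\pi(it)^{n-1}}\int_{\R+i/t}e^{-itz}R(z)^nu_0\,dz .
\]
We fix $c>0$ such that Theorem \ref{th-low} applies for $|z|\leq c$. We denote by $I_0(t)$ and $I_\infty(t)$ the contributions of $|z|\leq c$ and $|z|>c$.

\stepp In $I_0(t)$ we set $z=\zeta/t$, so that $\Im\zeta=1$. The remainder in Theorem \ref{th-low} contributes $O(t^{-1-\nu-\eta_0})$. For the main term we write, with $\la=|z|^{1/2}$,
\[
\Phi_{1/\la}=\Phi_{\sqrt t}\,Y,\qquad Y=Y(t,\zeta)=\ell_{\sqrt t}\,\Phi_{1/\la}.
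\]
Its contribution is then $t^{-d/2}\Phi_{\sqrt t}S(t)\Phi_{\sqrt t}^\top$, where
\[
S(t)=\frac{(n-1)!}{2\pi i^n}\int_{\Im\zeta=1,\ |\zeta|\leq ct}e^{-i\zeta}\,|\zeta|^{\frac d2-n}\,Y\,M(\zeta/t)\,Y^\top\,d\zeta .
\]
Since $\la\sqrt t=|\zeta|^{1/2}\geq1$, Proposition \ref{prop-Z} and \eqref{trace} give $\nr Y\lesssim|\zeta|^{(\nu-\nu_0+\eta)/2}$, and $Y\to|\zeta|^{(\sN-\nu_0)/2}$ for fixed $\zeta$. So the integrand is $O(|\zeta|^{1+\nu+\eta-n})$ and converges to $e^{-i\zeta}M_0(\zeta)$. For $\Re b>1$ we have
\[
\frac1{2\pi}\int_{\R+i}e^{-i\zeta}(-\zeta)^{-b}\,d\zeta=\frac{i^b}{\Gamma(b)} .
\]
We use this with $b=n-1-\sN$. By \eqref{M0} and dominated convergence, $S(t)\to2(4i)^{-1-\sN}\Gamma(1+\sN)^{-1}$.

\stepp If $\ta>0$ and $n\ta>2$, Theorem \ref{th-res} gives $I_\infty(t)=O(t^{1-n})$ from $L^{2,\delta}$ to $L^{2,-\delta}$. If $\ta=0$, Theorem \ref{th-res} and \eqref{regul} (used for $|z|\geq2$) give the same bound from $H^{4,\delta}$ to $L^{2,-\delta}$. On the other hand $I_\infty(t)=e^{-itH}-I_0(t)$ is uniformly bounded from $L^{2,\delta}$ to $L^{2,-\delta}$. By interpolation it is $O(t^{(1-n)\sigma/4})$ on $H^{\sigma,\delta}$ for $0<\sigma\leq4$. In both cases $I_\infty(t)=O(t^{-1-\nu-\eta_0})$ if $n$ is large enough. This proves the expansion. When $\Omega=\emptyset$ the main term is absent and $\nu$ is arbitrary, which proves (ii).

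\stepp Let $\Omega\neq\emptyset$. The operator $Z(t)=\Phi_{\sqrt t}S(t)\Phi_{\sqrt t}^\top$ has its kernel in the finite dimensional space $\Zc\otimes\Zc$, on which all norms are equivalent. Applying $\ell_{\sqrt t}$ in both variables we recover $S(t)$, whose limit is invertible. By \eqref{Phi-size} we obtain, for every $\e>0$,
\[
t^{\nu_0-\nu-\e}\lesssim\nr{Z(t)}\lesssim t^{\nu_0-\nu+\e}.
\]
Since $\frac d2=1+\nu_0$, this gives \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ex}]
In case (ii) we have $V=0$, and the result is immediate. In case (i) we have $\Omega=\Sph$ and $V=c$. The eigenvalues of $L$ are the $(\nu_0+j)^2-ic$ for $j\geq0$, and the real parts of their square roots increase with $j$. So $\Ec$ is the space of constants, $\sN=\mathsf n$, and $\ell_\tau$ is the mean on the sphere of radius $\tau$. If $\phi$ spans $\Zc$, the main term in Theorem \ref{th-main}, applied to $u_0$, is
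\begin{equation}\label{rank1}
\frac{t^{-d/2}S(t)}{|\Sph|\,(\ell_{\sqrt t}\,\phi)^2}\Big(\int\phi\,u_0\Big)\phi .
\end{equation}

Let $\phi_0=r^{\mathsf n-\nu_0}$. We have $a\lesssim r^{-1}$, hence $|\nabla a|\lesssim r^{-3/2}$ by interpolation with \eqref{h-a}. With \eqref{form} this shows that $\nr{H\phi_0}'_\gamma<\infty$ for some $\gamma\in\,]0,\nu[$. We cut $H\phi_0$ off at distance $\tau$, solve in $E$, and let $\tau\to+\infty$ using \eqref{below}. We get $\phi_1$ with $H\phi_1=H\phi_0$ and $\nr{\phi_1}_\gamma<\infty$. Then $\phi=\phi_0-\phi_1$ belongs to $\Zc$, and $\ell_\tau\phi\sim\tau^{\mathsf n-\nu_0}$ by \eqref{trace}. We insert this in \eqref{rank1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rad}]
Here $\Omega=\Sph$ and $V=0$, so \eqref{rank1} holds. The spherical mean of $\phi$ is a non-zero element of $\Zc$, so $\phi$ is radial. It is enough to show that $\log|\phi|$ has a finite limit at infinity if \eqref{szego} holds, and goes to $+\infty$ otherwise.

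Let $s=\log|x|$, $b=|x|^2a^2$ and $\partial_s\phi/\phi=y_1-iy_2$ with $y_1$ and $y_2$ real. By Proposition \ref{prop-Z} and the equation, $\phi(\tau\,\cdot)/\phi(\tau)\to1$ in $C^1_{\rm loc}(\R^d\setminus\{0\})$. So $y_1$ and $y_2$ are defined for large $s$ and go to $0$. The equation $\Delta\phi=-ia^2\phi$ reads
\[
y_2'+(d-2+2y_1)y_2=b,\qquad y_1'+(d-2+y_1)y_1=y_2^2 .
\]
For $s\geq s_0$ both coefficients in parentheses lie in $[\frac12,d]$. Up to an exponentially decaying term, $y_2(s)$ therefore lies between
\[
\int_{s_0}^se^{-d(s-s')}b(s')\,ds'\qquad\text{and}\qquad\int_{s_0}^se^{-(s-s')/2}b(s')\,ds' .
\]
Since $b\geq0$, the function $y_2$ is square integrable if and only if \eqref{szego} holds. In the same way, the second equation shows that $\int_{s_0}^sy_1$ converges if $y_2\in L^2$, and goes to $+\infty$ otherwise. This integral is $\log|\phi|$ up to a constant.
\end{proof}

\section{Smoothing effect}\label{s-smooth}

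In this section we only assume \eqref{h-G}--\eqref{h-a}. We set $\Tc=r^{-\delta}\jp D^{\ta/2}$ with $\delta=s+1$, where $s$ is given by Theorem \ref{th-res} for $n=1$.

\begin{proposition}\label{prop-smooth}
The operator $\Tc R(z)\Tc^*$ is bounded on $L^2$ uniformly in $z\in\C_+$.
\end{proposition}

\begin{proof}
With $\la=|z|^{1/2}$ we have
\[
R(z)=R(-\la^2)+(z+\la^2)R(-\la^2)^2+(z+\la^2)^2R(-\la^2)R(z)R(-\la^2).
\]
Let $\la\leq1$. Then $\nr{\Tc u}\lesssim\nr{r^{-\delta}u}_{H^1}\lesssim\nr{\jp{\la x}^{-s}u}_E$. By Lemma \ref{lem-weight},
\[
\nr{\Tc R(-\la^2)\Tc^*}\lesssim1,\qquad\nr{\Tc R(-\la^2)\jp{\la x}^s}\lesssim\la^{-1}.
\]
For $\la\geq1$, \eqref{pdo} gives
\[
\nr{\Tc R(-\la^2)\Tc^*}\lesssim1,\qquad\nr{\Tc R(-\la^2)r^s}\lesssim\la^{\frac\ta2-2}.
\]
Since $\Tc^\top=\Tc^*$, transposition gives the same bounds for the factors on the right. We conclude with \eqref{res-low} and \eqref{res-high}.
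\end{proof}

\begin{proof}[Proof of Theorem \ref{th-smooth}]
We use the dissipative form of Kato's argument \cite{Kat}. Let $F\in C_0^\infty(\R_+^*\times\R^d)$ and
\[
v(t)=\int_0^te^{-i(t-t')H}\Tc^*F(t')\,dt' .
\]
By Proposition \ref{prop-smooth} and the Plancherel theorem, $\nr{\Tc v}_{L^2(\R_+,L^2)}\lesssim\nr F_{L^2(\R_+,L^2)}$. Since $H$ is dissipative, $\frac d{dt}\nr v^2\leq2\Re\jp{F,\Tc v}$. Hence $\nr{v(t)}\lesssim\nr F_{L^2(\R_+,L^2)}$ uniformly in $t$. We transpose this estimate, using $H^\top=H$, and obtain
\[
\int_0^t\nr{\Tc e^{-it'H}u_0}^2\,dt'\lesssim\nr{u_0}^2
\]
uniformly in $t$.
\end{proof}

\end{document}
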